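\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\fq}{\mathsf{q}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Cubulations of generalized associahedra]{Cubulations of generalized associahedra \\ and the coincidental types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{generalized associahedron, Cambrian fan, mixed subdivision, coincidental type}

\begin{abstract}
Gandhi and Udell cut Loday's associahedron into combinatorial cubes that are arranged like the unit cubes of a box. We extend this to every polytope whose normal fan is a Cambrian fan of type $A$, $B$, $H_3$ or $I_2(m)$. The side lengths of the box are the exponents of the Coxeter group, and in type $A$ the subdivision is regular and mixed. In every other irreducible type, we show that no subdivision isomorphic to that of a box can be mixed or compatible with the Cambrian order. We also prove the conjecture of Gandhi and Udell that the boundary of Loday's associahedron has a permutahedral dissection, disprove their conjectured cell count for other Coxeter elements, and give a mixed cubulation of a non-Cambrian associahedron of type $D_n$.
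\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \textit{associahedron} is a simple polytope whose vertices are the triangulations of a polygon. Its \textit{Loday realization} is the Minkowski sum $K_n=\sum_{1\le i\le k\le n}\Delta_{[i,k]}$ of the simplices $\Delta_{[i,k]}=\conv\{\e_i,\dots,\e_k\}\subseteq\R^n$ \cite{Pos}. More generally, every Coxeter element $c$ of a finite Coxeter group $W$ has a \textit{Cambrian lattice} and a \textit{Cambrian fan} $\F_c$ \cite{R06,RS}, and Hohlweg, Lange and Thomas \cite{HL,HLT} showed that $\F_c$ is the normal fan of a polytope. We call \textit{any} polytope with normal fan $\F_c$ a \textbf{$c$-associahedron}.

A \textbf{box cubulation} of size $m_1\times\dots\times m_r$ is a subdivision of a polytope which is combinatorially isomorphic to the subdivision of an $m_1\times\dots\times m_r$ box into unit cubes. Harada, Horiguchi, Masuda and Park \cite{HHMP} found a box cubulation of the permutahedron of size $1\times2\times\dots\times(n-1)$, whose cells are Bruhat interval polytopes. By degenerating a brick variety, Gandhi and Udell \cite[Theorem 1.4]{GU} found a box cubulation of $K_n$ of the same size, which is moreover a \textit{mixed subdivision}. They conjectured that their construction gives $(n-1)!$ cubes for every Coxeter element of $S_n$. They also conjectured that their cubulation yields a dissection of the boundary of $K_n$ with the face lattice of the permutahedron.

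In this paper we extend their cubulation to other Coxeter elements, other realizations and other types, and we settle both conjectures.

\subsection{Which associahedra fit in a box?}

A box cubulation sends each edge of the polytope to a segment parallel to an axis of the box. We call the cubulation \textit{parallel} if parallel edges go to parallel segments. We call it \textit{monotone} if each cover relation of the Cambrian lattice increases a coordinate. A monotone cubulation thus gives a \textit{cubic} (or \textit{boxy}) \textit{realization} of the lattice, as bracket vectors do for the Tamari lattice \cite{PP,GU}. Our main result is the following classification.

\begin{thm}\label{thm:main}
Let $W$ be an irreducible finite Coxeter group with exponents $e_1,\dots,e_r$, let $c$ be any Coxeter element, and let $P$ be any $c$-associahedron. The following are equivalent.
\begin{enumerate}
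\item $W$ has type $A$, $B$, $H_3$ or $I_2(m)$.
\item $P$ has a monotone box cubulation of size $e_1\times\dots\times e_r$.
\item $P$ has a parallel box cubulation of some size.
\end{enumerate}
If these conditions hold, the cubulations in \textup{(2)} can be chosen \textbf{additively}: for any two $c$-associahedra $P$ and $P'$, each cell of $P+P'$ is the sum of the corresponding cells of $P$ and $P'$. If they fail, then no box cubulation of $P$ is a mixed subdivision, for any Minkowski decomposition of $P$.
\end{thm}

The cubulation in (2) has $\prod e_i$ cubes and $\prod(e_i+1)=|W|$ vertices. The types in (1) are known as the \textit{coincidental types}; see \cite[\S8]{HPPW} for other places where they appear. They are the types whose diagram does not contain $D_4$, $F_4$ or $H_4$.

Cubic realizations were already known for the Cambrian lattices of type $A$, by work of Tamayo Jim\'enez \cite{TJ} and of Berggren and Chenevi\`ere \cite{BC}, and Thomas \cite{Th} gave bracket vectors in type $B$. Poliakova \cite{Pol} builds cubic realizations one coordinate at a time along a tower of projections. These constructions place a lattice in a box, and do not cut the polytope into convex pieces. In types $A$ and $B$ we obtain the pieces by repeated slicing. We take this idea from the treatment of the permutahedron by Nadeau and Tewari \cite[\S6]{NT}.

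\subsection{Mixed cubulations and the two conjectures}

The first conjecture of \cite{GU} is false as stated: for $c=s_1s_3s_2$ the degeneration gives five cells rather than six (Proposition \ref{prop:five}). The cell counts of the related subdivisions of the permutahedron in \cite{KSS} also depend on $c$. However, the conclusion of the conjecture holds for a different subdivision.

\begin{thm}\label{thm:A}
Let $c$ be any Coxeter element of $S_n$. Every $c$-associahedron $P\subseteq \R^n$ is a Minkowski sum $R_1+\dots+R_{n-1}$, where $R_i$ is a combinatorial $(n-i)$-cube with the normal fan of a Bruhat interval polytope. This sum has a regular fine mixed subdivision which is a monotone box cubulation of size $1\times2\times\dots\times(n-1)$. If $P$ is a lattice polytope, then so is every cell. For Loday's associahedron, this is the subdivision of \cite[Theorem 1.4]{GU}.
\end{thm}

The second conjecture is true.

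\begin{thm}\label{thm:boundary}
For each proper face $\pi$ of the permutahedron, let $C_\pi\subseteq K_n$ be the union of the cells in the subbox spanned by the Lehmer codes of the vertices of $\pi$. Then $C_\pi$ is a convex polytope. The $C_\pi$ form a regular cell decomposition of $\partial K_n$ isomorphic to the boundary complex of the permutahedron, and every proper face of $K_n$ is a union of some of them.
\end{thm}

In type $D$, the obstruction in Theorem \ref{thm:main} comes from the Cambrian fan and not from the face lattice. For $n\ge4$, with indices modulo $n$, set
\[T_i=\sum_{l=1}^{n-1}\conv\{\e_{i+1}+\dots+\e_{i+j}:0\le j\le l\}\subseteq\R^n.\]
Then $T_1+\dots+T_n$ is an associahedron of type $D_n$, namely the one attached to the oriented $n$-cycle (see \cite{PPPP} and \cite[\S7]{ABD}).

\begin{thm}\label{thm:D}
Each $T_i$ is a combinatorial $(n-1)$-cube, and $T_1+\dots+T_n$ has a regular fine mixed subdivision which is a box cubulation of size $(n-1)\times\dots\times(n-1)$.
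\end{thm}

\begin{rmk}
In types $B$ and $H_3$ we prove additivity, but we do not claim that the cubulations are mixed subdivisions. We do not know whether a $c$-associahedron of a non-coincidental type can have a box cubulation that is not parallel. Nor do we know whether Theorem \ref{thm:D} has an analog in types $E$, $F_4$ and $H_4$.
\end{rmk}

\subsection{Plan of the paper}

Section \ref{sec:prelim} recalls generalized associahedra and describes how a box cubulation meets their $2$-faces. Section \ref{sec:slice} develops the slicing construction and applies it in types $A$ and $B$. In Section \ref{sec:mixed} we prove Theorems \ref{thm:A}, \ref{thm:boundary} and \ref{thm:D}. In Section \ref{sec:rest} we treat $I_2(m)$ and $H_3$, rule out $D_4$, $F_4$ and $H_4$, and finish the proof of Theorem \ref{thm:main}.

\section{Box cubulations and generalized associahedra}\label{sec:prelim}

In this section we fix our definitions and show that monotone cubulations and mixed cubulations are both parallel.

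\subsection{Subdivisions}

The \textbf{support function} of a polytope $P$ is $h_P(\theta)=\max_{x\in P}\theta\cdot x$. Its maximal domains of linearity are the maximal cones of the normal fan of $P$. The \textbf{walls} of a fan are its cones of codimension one. We write $z_+=\max(z,0)$.

A subdivision is \textbf{regular} if its maximal cells are the maximal domains of linearity of a convex piecewise affine function. A subdivision of $P=P_1+\dots+P_N$ is \textbf{mixed} if each cell $C$ is written as $C_1+\dots+C_N$, with $C_i$ a face of $P_i$, compatibly with passing to faces. Compatibility means that the face of $C$ maximizing $\theta$ is written as the sum of the faces of the $C_i$ maximizing $\theta$. A mixed subdivision is \textbf{fine} if $\dim C=\sum\dim C_i$ for every cell.

The \textbf{grid} of size $m_1\times\dots\times m_r$ consists of the boxes $J=\prod_k[a_k,b_k]$ inside $\prod_k[0,m_k]$ with $a_k,b_k\in\Z$ and $b_k-a_k\in\{0,1\}$. A box cubulation comes with an isomorphism $J\mapsto C_J$ from the grid to its poset of nonempty cells. An edge $C_J$ has \textbf{color} $k$ if $J$ is parallel to the $k$th axis.

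\begin{lem}\label{lem:rect}
In a box cubulation of a polytope $P$, each edge of $P$ corresponds to a segment parallel to an axis, and each $2$-face of $P$ corresponds to a rectangle.
\end{lem}
\begin{proof}
Two edges of the cubulation with a common vertex and different colors are adjacent sides of a $2$-cell, so they are not collinear. This proves the first claim.

Let $F$ be a $2$-face. Two $2$-cells which share an edge and have different pairs of colors are facets of a common $3$-cell, so they are not coplanar. Hence the $2$-cells in $F$ correspond to an edge-connected set $S$ of unit squares in a single plane. If two adjacent sides of a $2$-cell lie in $F$, then the cell lies in the plane of $F$, and so in $F$. Consequently, if one square of $S$ is attached along a side of a rectangle contained in $S$, then the whole row of squares along that side is in $S$. A maximal rectangle in $S$ is therefore all of $S$.
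\end{proof}

\subsection{Cambrian fans}

Let $W$ have simple reflections $s_i$ and simple roots $\alpha_i$, normalized to have squared length $2$. Let $(\omega_i)$ be the basis dual to $(\alpha_i)$. A \textbf{root plane} is a plane spanned by roots, and we list its positive roots $\beta_1,\dots,\beta_m$ in angular order. The plane is \textbf{noncrossing} if it is the orthogonal complement of the fixed space of an element below $c$ in absolute order.

A $c$-associahedron is simple and its edges are parallel to roots. We direct each edge along its positive root. This gives the Hasse diagram of the Cambrian lattice, up to a global reversal that depends on conventions \cite{RS}. We use the following results of Reading.

\begin{thm}[\cite{R07,R11}]\label{thm:reading}
Let $P$ be a $c$-associahedron.
\begin{enumerate}
\item For each root $\beta$, the union of the walls of $\F_c$ contained in $\beta^\perp$ is convex.
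\item Each $2$-face of $P$ is parallel to a root plane. For one of the two angular orders, its boundary consists of a \textbf{long path} with successive directions $\beta_1,\dots,\beta_m$ and a \textbf{short path} with successive directions $\beta_m,\beta_1$.
\item Each noncrossing plane is parallel to a $2$-face of $P$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Proposition 8.15]{R11}, which says that this union is a single \textit{shard}. Part (2) is the rank two case of \cite[Proposition 8.16]{R11}; see also \cite[Theorem 4.1]{R07}. For (3), every noncrossing plane is spanned by the roots of the two cover reflections of a $c$-sortable element \cite[Theorem 6.1]{R07}, and these roots are the directions of two edges at the corresponding vertex.

\begin{defn}
A box cubulation of a $c$-associahedron $P$ is \textbf{parallel} if parallel edges of $P$ have the same color. It is \textbf{monotone} if every directed edge of $P$ increases a coordinate of the box.
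\end{defn}

Reversing all edges amounts to reflecting the box through its center, so the choice of convention does not matter.

\begin{lem}\label{lem:parallel}
A box cubulation of a $c$-associahedron which is monotone, or which is a mixed subdivision, is parallel.
\end{lem}
\begin{proof}
By Theorem \ref{thm:reading}(1), any two parallel edges of $P$ are joined by a sequence of parallel edges in which consecutive edges share a $2$-face. It therefore suffices to show that in a $2$-face $F$ the two edges of direction $\beta_1$ have the same color, and likewise for $\beta_m$.

Suppose the cubulation is monotone. The long and short paths become increasing paths which together bound a rectangle, so each of them covers two sides. The first edge of either path then has the color of the last edge of the other, as required.

Suppose the cubulation is mixed. Write $F=\sum F_i$, with $F_i$ a face of $P_i$. Some $F_i$ contributes a vector $\lambda\beta_1$, with $\lambda>0$, to the first edge of the long path. Going around $F_i$, we traverse nonnegative multiples of $\beta_1,\dots,\beta_m,-\beta_1,-\beta_m$ with sum zero. Every $\beta_j$ is a nonnegative combination of $\beta_1$ and $\beta_m$, so the multiple of $-\beta_1$ is at least $\lambda$. Hence the segment $S=[0,\lambda\beta_1]$ is a Minkowski summand of $F_i$. Splitting it off assigns a face of $S$ to every cell in $F$, compatibly with passing to faces.

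The two ends of the first edge of the long path are assigned different ends of $S$. So some edge of the cubulation between them is assigned all of $S$. A $2$-cell of $F$ containing such an edge has $S$ as a summand, so its opposite edge is also assigned $S$. Following this row of $2$-cells across the rectangle, we reach a boundary edge of the same color, parallel to $\beta_1$, on the opposite side. It must lie in the other edge of $F$ of direction $\beta_1$. The argument for $\beta_m$ is the same.
\end{proof}

\section{The cubulation in types $A$ and $B$}\label{sec:slice}

In \S\ref{sub:towers} we give conditions on a fan under which all horizontal slices of a polytope have the same normal fan, and we deduce a box cubulation. In \S\ref{sub:AB} we check these conditions for Cambrian fans.

\subsection{Towers of fans}\label{sub:towers}

\begin{defn}
Let $m_1\ge0$ and $m_2,\dots,m_n\ge1$. A \textbf{tower} consists of complete fans $\F_k$ in $\R^k$ for $0\le k\le n$, and continuous functions $g_{k,1}\le\dots\le g_{k,m_k}$ on $\R^{k-1}$ for $1\le k\le n$, with the following properties.
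\begin{enumerate}
\item[(T1)] Each $g_{k,j}$ is linear on the cones of $\F_{k-1}$.
\item[(T2)] The union of the walls of $\F_k$ is the union of the graphs $\theta_k=g_{k,j}$ and of the preimages of the walls of $\F_{k-1}$.
\item[(T3)] For each $j$ there is a point at which $g_{k,j}$ differs from all other $g_{k,j'}$.
\item[(T4)] For $0\le j\le m_k$, the $j$th \textbf{layer} $\{g_{k,j}<\theta_k<g_{k,j+1}\}$ is connected. Here $g_{k,0}=-\infty$ and $g_{k,m_k+1}=+\infty$.
\end{enumerate}
\end{defn}

Let $L_k$ be the space of functions which are linear on each cone of $\F_k$. Then $L_{k-1}\subseteq L_k$, and $u_{k,j}:=(\theta_k-g_{k,j})_+$ lies in $L_k$. Let $f\in L_k$. The layers are nonempty by (T3), and all walls meeting a layer are parallel to $\e_k$. So by (T4), $\partial f/\partial\theta_k$ has a constant value $t_j=t_j(f)$ on the $j$th layer. It follows that
\begin{equation}\label{eq:expand}
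f=\sigma_0(f)+t_0\theta_k+\sum_{j=1}^{m_k}(t_j-t_{j-1})u_{k,j},
\end{equation}
where $\sigma_0(f)$ does not depend on $\theta_k$. Looking at the bottom layer shows that $\sigma_0(f)\in L_{k-1}$. Define linear maps $\sigma_j\colon L_k\to L_{k-1}$ by
\[\sigma_j(f)=\sigma_{j-1}(f)-(t_j-t_{j-1})g_{k,j}.\]

\begin{lem}\label{lem:slice}
Let $P\subseteq\R^k$ have normal fan $\F_k$, and put $t_j=t_j(h_P)$. Then $t_0<\dots<t_{m_k}$, and $x_k$ ranges over $[t_0,t_{m_k}]$ on $P$. For $t\in[t_{j-1},t_j]$, the slice $P_t=\{x\in\R^{k-1}:(x,t)\in P\}$ has normal fan $\F_{k-1}$ and support function
\begin{equation}\label{eq:slice}
\sigma_{j-1}(h_P)-(t-t_{j-1})g_{k,j}.
\end{equation}
\end{lem}
\begin{proof}
Choose the point in (T3) off the walls of $\F_{k-1}$. The vertical line over it crosses a wall transversally as it passes from layer $j-1$ to layer $j$. The slope of $h_P$ strictly increases there, so $t_{j-1}<t_j$. The $t_j$ are the last coordinates of the vertices of $P$, which gives the range of $x_k$.

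By linear programming duality, $h_{P_t}(\theta)=\min_z\,(h_P(\theta,z)-tz)$. By \eqref{eq:expand}, the minimum is attained at $z=g_{k,j}(\theta)$. This gives \eqref{eq:slice}, so $h_{P_t}\in L_{k-1}$. It also shows that if $\theta$ is in the normal cone of $P_t$ at $x$, then $(\theta,g_{k,j}(\theta))$ is in the normal cone of $P$ at $(x,t)$. By (T2), the latter cone projects into a single cone of $\F_{k-1}$. Thus the normal fan of $P_t$ both coarsens and refines $\F_{k-1}$.
\end{proof}

For an integer point $a$ of $\prod[0,m_k]$, define a linear map $v_a\colon L_n\to\R^n$ as follows. Given $f$, set $f_n=f$ and $f_{k-1}=\sigma_{a_k}(f_k)$, and let the $k$th coordinate of $v_a(f)$ be $t_{a_k}(f_k)$. The definitions give
\begin{equation}\label{eq:va}
v_a(\theta_k)=\e_k,\qquad v_a(u_{k,j})=\begin{cases}\e_k-v_a(g_{k,j})&\text{if }a_k\ge j,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{prop:tower}
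Let $P$ have normal fan $\F_n$. Then $P$ has a regular box cubulation of size $m_1\times\dots\times m_n$ with vertices $v_a(h_P)$. If $a_k\ge1$, then
\begin{equation}\label{eq:edge}
v_a(h_P)-v_{a-\e_k}(h_P)\ \text{ is a positive multiple of }\ \e_k-v_a(g_{k,a_k}).
\end{equation}
These cubulations are additive in $P$.
\end{prop}
\begin{proof}
For $x\in P$, let $f^x_k$ be the support function of the slice of $P$ obtained by fixing $x_{k+1},\dots,x_n$. By Lemma \ref{lem:slice}, this slice has normal fan $\F_k$. Hence the numbers $H_{k,j}(x)=t_j(f_k^x)$, which depend only on $x_{k+1},\dots,x_n$, increase strictly with $j$. On the slice, the $k$th coordinate ranges from $H_{k,0}$ to $H_{k,m_k}$. For $J=\prod[a_k,b_k]$ in the grid, put
\begin{equation}\label{eq:cell}
C_J=\{x\in P: H_{k,a_k}(x)\le x_k\le H_{k,b_k}(x)\text{ for all }k\}.
\end{equation}
These sets cover $P$, and $C_J\cap C_{J'}=C_{J\cap J'}$.

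We claim, by downward induction on $k$, that the projection of $C_J$ to the coordinates $k+1,\dots,n$ is a combinatorial cube on which $x\mapsto f_k^x$ is affine. If this holds for $k$, then each $H_{k,j}$ is affine on that cube. The next projection is therefore either the graph of an affine function or the region between two disjoint such graphs. In both cases it is a cube, and $f^x_{k-1}$ is affine on it by \eqref{eq:slice}. This proves the claim, and shows that the faces of $C_J$ are the $C_{J'}$ with $J'\subseteq J$. By \eqref{eq:slice}, the vertex $C_{\{a\}}$ is $v_a(h_P)$.

For $j=a_k$, the difference in \eqref{eq:edge} equals $(t_j-t_{j-1})(\e_k-v_a(g_{k,j}))$, where $t_j$ and $t_{j-1}$ are evaluated on the support function of a slice. This proves \eqref{eq:edge}. Thus the edge directions of $C_J$, and hence its normal fan, do not depend on $P$. Its vertices are linear in $h_P$, so additivity follows.

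Finally, $G_k=\sum_j|x_k-H_{k,j}|$ is affine on every cell. Consider two adjacent maximal cells which differ in the $k$th coordinate of the grid. Across their common facet, $G_k$ bends strictly convexly, and $G_l$ does not bend for $l>k$. For large $M$, the function $\sum_kM^kG_k$ therefore shows that the subdivision is regular.
\end{proof}

\subsection{Cambrian fans as towers}\label{sub:AB}

We work in $\R^n$, and call a root positive when its last nonzero coordinate is positive. In type $A_{n-1}$, let $I=\{1,\dots,n\}$. In type $B_n$, let $I=\{\pm1,\dots,\pm n\}$ and put $\theta_{-i}=-\theta_i$.

A Coxeter element $c$ is encoded by a partition $I=D\sqcup U$, with $U=-D$ in type $B$. Given $\theta$, a number $z$ \textbf{clears} an index $l\in D$ if $z\ge\theta_l$, and clears $l\in U$ if $z\le\theta_l$. The union of the walls of $\F_c$ is the union, over $i<k$ in $I$, of the shards
\[S_{ik}=\{\theta:\theta_i=\theta_k,\text{ and this number clears every }l\text{ with }i<l<k\}.\]
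See \cite{R06} and \cite{PPR}; the fan of type $B$ is the section of a fan of type $A$ by the subspace $\theta_{-i}=-\theta_i$. Using only the indices of absolute value at most $k$, we obtain a Cambrian fan $\F_k$ in $\R^k$.

Let $I_k=\{i\in I:|i|<k\}$. By \textbf{step $l$} we mean the map $z\mapsto\max(z,\theta_l)$ if $l\in D$, and $z\mapsto\min(z,\theta_l)$ if $l\in U$. For $i\in I_k$, define $g^i_k(\theta)$ by starting with $\theta_i$ and applying the steps $l$ with $i<l<k$ in increasing order. In type $B$, also define $g^0_k(\theta)$ by starting with $0$ and applying all steps $l\in I_k$ in increasing order. List these functions as follows:
\begin{equation}\label{eq:list}
(g^i_k:i\in D,\ i\text{ decreasing}),\quad g^0_k\text{ (in type $B$)},\quad(g^i_k:i\in U,\ i\text{ increasing}).
\end{equation}

\begin{prop}\label{prop:AB}
The fans $\F_k$ and the lists \eqref{eq:list} form a tower, with $m_k=k-1$ in type $A$ and $m_k=2k-1$ in type $B$. The resulting box cubulations are monotone.
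\end{prop}
\begin{proof}
Each step is weakly increasing. The output of step $i$ is at least $\theta_i$ if $i\in D$, and at most $\theta_i$ if $i\in U$. Hence the list \eqref{eq:list} is weakly increasing.

(T2). On $S_{ik}$ we have $\theta_k=g^i_k$, and on $S_{-k,k}$ we have $\theta_k=0=g^0_k$. Conversely, let $\theta$ lie on one of the graphs. If no step changes the value, then $\theta$ is in the shard just named. Otherwise $\theta\in S_{lk}$, where $l$ is the last step that changes the value. In type $B$ we have $S_{-k,-i}=S_{ik}$, so this accounts for all the new shards.

(T1). Let $\theta$ lie on no wall of $\F_{k-1}$. A tie at step $l$ in the computation of $g^i_k(\theta)$ would put $\theta$ in some $S_{i'l}$, as in the previous paragraph. So there are no ties, and $g^i_k$ is linear near $\theta$. Now consider $g^0_k$. If $0$ clears all of $I_k$, then no $\theta_l$ vanishes, since otherwise $\theta\in S_{-|l|,|l|}$. In this case $g^0_k=0$ near $\theta$. If instead $l$ is the first index that $0$ does not clear, then $g^0_k=g^l_k$ near $\theta$.

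(T3). For $i\in D$, take $\theta_i=-1$. For the other $l\in D$, take $\theta_l=-2$ if $l>i$ and $\theta_l=0$ if $l<i$. Take $\theta_l\ge0$ on $U$, which is automatic in type $B$. Then $g^i_k=-1$, while every other function equals $-2$ or is nonnegative. The case $i\in U$ is symmetric. For $g^0_k$, take $\theta_l=-1$ on $D$.

(T4). Put $z=\theta_k$. For $i\in I_k$, let $\Lambda_i$ be the set where $z$ does not clear $i$, but strictly clears all larger indices of $I_k$. Let $\Lambda$ be the set where $z$ strictly clears all of $I_k$. These sets are convex. They cover the complement of the graphs, because $z=g^l_k$ whenever $z$ equals $\theta_l$ and clears all larger indices.

A step whose index is strictly cleared by $z$ preserves the sign of the current value minus $z$. So for $i\in D$, on $\Lambda_i$ we have $z<g^i_k$, and $z>g^l_k$ for all $l\in D$ with $l>i$. Thus $\Lambda_i$ lies in the layer just below $g^i_k$. Likewise, for $i\in U$ it lies in the layer just above $g^i_k$. The set $\Lambda$ lies between the first and last groups of \eqref{eq:list}. In type $B$, its parts with $z<0$, $z=0$ and $z>0$ lie below, on and above the graph of $g^0_k$. Each layer is therefore one of these convex sets.

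By \eqref{eq:edge}, moving along an edge of color $k$ in the increasing direction of the box raises $x_k$ and fixes the later coordinates. Inside an edge of $P$, this is the direction of the positive root. So the cubulation is monotone.
\end{proof}

In type $A$ the first factor of the box is a point, and we omit it when stating the size. In both types the remaining $m_k$ are the exponents.

\section{Mixed cubulations and the boundary of the associahedron}\label{sec:mixed}

In \S\ref{sub:mixedA} we prove Theorem \ref{thm:A} and compare our subdivision with those of \cite{GU}. We prove Theorem \ref{thm:boundary} in \S\ref{sub:boundary} and Theorem \ref{thm:D} in \S\ref{sub:D}.

\subsection{Minkowski sums of cubes}\label{sub:mixedA}

Let $P$ be a $c$-associahedron of type $A_{n-1}$, and write $u^i_k=(\theta_k-g^i_k)_+$. Iterating \eqref{eq:expand} and translating $P$, we may write
\[h_P=f^1+\dots+f^{n-1},\qquad f^i=\sum_{k>i}y_{ik}u^i_k,\qquad y_{ik}\in\R.\]
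For a grid point $a$, let $\epsilon^i_k=1$ if $g^i_k$ is among the first $a_k$ functions in \eqref{eq:list}, and let $\epsilon^i_k=0$ otherwise. Each edge of the grid changes exactly one of these bits.

Put $p^i_k=v_a(g^i_k)$. We have $g^i_{k+1}=g^i_k+u^i_k$ for $k\in D$, and $g^i_{k+1}=\theta_k-u^i_k$ for $k\in U$. So \eqref{eq:va} gives $p^i_{i+1}=\e_i$ and
\begin{equation}\label{eq:p}
p^i_{k+1}=\begin{cases}\e_k&\text{if $k\in D$ and $\epsilon^i_k=1$, or if $k\in U$ and $\epsilon^i_k=0$,}\\p^i_k&\text{otherwise.}\end{cases}
\end{equation}
Therefore
\begin{equation}\label{eq:rho}
v_a(f^i)=\sum_{k>i}y_{ik}\epsilon^i_k(\e_k-p^i_k)
\end{equation}
depends only on $\epsilon^i=(\epsilon^i_{i+1},\dots,\epsilon^i_n)$. Call this point $\rho_i(\epsilon^i)$, and let $R_i$ be the convex hull of these points.

\begin{lem}\label{lem:R}
The map $\rho_i$ labels the vertices of $R_i$ as those of a combinatorial $(n-i)$-cube. The vertex $\rho_i(\epsilon^i)$ maximizes $\theta$ if and only if $(2\epsilon^i_k-1)(\theta_k-g^i_k(\theta))\ge0$ for all $k>i$. The support function of $R_i$ is $f^i$.
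\end{lem}
\begin{proof}
The bits of $\epsilon^i$ belong to different coordinates of the grid. So there is a cell of the grid on which they vary freely and all other bits are constant. The corresponding cell of $P$ is a translate of $R_i$, which proves the first claim.

By \eqref{eq:edge}, the edges leaving $\rho_i(\epsilon^i)$ have directions $(1-2\epsilon^i_k)(\e_k-p^i_k)$. So this vertex maximizes $\theta$ exactly when $(2\epsilon^i_k-1)(\theta_k-\theta\cdot p^i_k)\ge0$ for all $k$. If these inequalities hold for the indices below $k$, then \eqref{eq:p} gives $\theta\cdot p^i_k=g^i_k(\theta)$. The second claim follows by induction on $k$. At such a vertex, \eqref{eq:rho} gives $\theta\cdot\rho_i(\epsilon^i)=f^i(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:R} gives $P=\sum R_i$. On a cell $J$ of the grid, the nonconstant bits vary independently, and they select a face of each $R_i$. Since $v_a(h_P)=\sum\rho_i(\epsilon^i)$, the cell $C_J$ is the sum of these faces, and the dimensions add. So the regular monotone cubulation of Propositions \ref{prop:tower} and \ref{prop:AB} is fine and mixed.

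If $P$ is a lattice polytope, then $h_P$ has integer gradients. The maps $\sigma_j$ preserve this property, so all the $v_a(h_P)$ are integer points.

Next, fix $i$ and let $d_k=\#\{l\in D:i<l<k\}$. Consider the permutation vectors $w=(w_i,\dots,w_n)$ with
\[\#\{l:i\le l<k,\ w_l<w_k\}=d_k+\epsilon^i_k\qquad\text{for all }k>i.\]
They are the vertices of a cell in the cubulation of the permutahedron. This cell is a Bruhat interval polytope, and it is a cube with vertex labels $\epsilon^i$ (see \cite{HHMP}, \cite[\S6]{NT} and \cite[Appendix C]{NST}). Let $l(k)$ be the position of the $(d_k+1)$st smallest of $w_i,\dots,w_{k-1}$. Among the entries up to position $k$, the entry $w_k$ is just below $w_{l(k)}$ if $\epsilon^i_k=0$, and just above it if $\epsilon^i_k=1$. So raising this bit swaps the two entries, and moves in the direction $\e_k-\e_{l(k)}$. Moreover, $l(k+1)$ is the position of the larger of the two if $k\in D$, and of the smaller if $k\in U$. This is the recursion \eqref{eq:p}. The cell thus has the same edge directions as $R_i$, and hence the same normal fan.

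Finally, take $U=I$ and $P=-K_n$. Then $g^i_k=\min(\theta_i,\dots,\theta_{k-1})$ is the $i$th function in \eqref{eq:list}, and $u^i_k$ is the support function of $\e_k-\Delta_{[i,k]}$. So all $y_{ik}$ equal $1$. By \cite[\S3.4]{GU}, the vertex of the Gandhi--Udell cubulation at the grid point $a$ is $\sum_i\xi_i\lambda^{i}$. Here $\xi_i$ is the product, in increasing order, of the $s_{k-1}$ with $a_k\ge i$, and $\lambda^i$ is a fixed vector with $\lambda^i_k=n+i-k$ for $k\ge i$. Let $\xi_{ik}$ be the product of the factors of $\xi_i$ of index less than $k-1$. Telescoping gives
\[\xi_i\lambda^i-\lambda^i=\sum_{k:\,a_k\ge i}(\e_k-\xi_{ik}\e_{k-1}).\]
The vectors $\xi_{ik}\e_{k-1}$ satisfy \eqref{eq:p}, so this sum is \eqref{eq:rho}. The two cubulations therefore agree up to translation.
\end{proof}

For other Coxeter elements, the two constructions can differ.

\begin{prop}\label{prop:five}
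For $c=s_1s_3s_2\in S_4$, the subdivision of the $c$-associahedron constructed in \cite{GU} has five maximal cells.
\end{prop}
\begin{proof}
Since $w_0=c^2$, the word attached to $c$ in \cite[\S3.1]{GU} is $(c,c,c)$. By \cite[Theorem 1.1 and \S6.1]{GU}, the maximal cells are indexed by the sequences $(u_0,u_1,u_2,u_3)$ with $u_0=1$, $u_3=w_0$, $\ell(u_ic)=\ell(u_i)+3$ and $u_{i+1}\le u_ic$ for $i=0,1,2$. These conditions force $u_2=c$. The length condition on $u_1$ says that it is a suffix of a reduced word for $w_0c^{-1}=c$. Every such suffix satisfies $u_1\le c\le u_1c$. The suffixes are $1$, $s_2$, $s_1s_2$, $s_3s_2$ and $c$.
\end{proof}

\subsection{The permutahedron on the boundary}\label{sub:boundary}

Keep $U=I$ and $P=-K_n$, and use the coordinates $z=-x$ on $K_n$. We first compute the functions $Y_{k,j}=-H_{k,j}$, which decrease strictly with $j$.

Let $\nu_{ik}=-\min(\theta_i,\dots,\theta_k)$, so that $h_P=\sum_{i\le k}\nu_{ik}$. On the $j$th layer of $\R^k$, we have $\nu_{ik}=\nu_{i,k-1}$ for $i\le j$, and $\nu_{ik}=-\theta_k$ for $i>j$. Suppose the support function of a slice in $\R^k$ is a linear combination of the $\nu_{il}$. Then $Y_{k,j}$ is the total coefficient of the $\nu_{ik}$ with $i>j$. By \eqref{eq:slice}, the next slice is again such a combination, and the total coefficient of the $\nu_{i,k-1}$ with $i>j$ grows by $(Y_{k,j}-z_k)_+$. Hence
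\begin{equation}\label{eq:Y}
Y_{n,j}=n-j,\qquad Y_{k,j}=k-j+(Y_{k+1,j}-z_{k+1})_+\qquad(0\le j<k<n).
\end{equation}
In particular, each $Y_{k,j}$ is a convex piecewise affine function of $z$.

The faces of the permutahedron are the ordered set partitions $\pi$ of $\{1,\dots,n\}$. Let $a_k$ be the number of $l<k$ in blocks before the block of $k$. Let $b_k$ be the number of $l<k$ in those blocks or in the block of $k$. The Lehmer codes of the vertices of $\pi$ span the box $B_\pi=\prod[a_k,b_k]$. For proper faces $\pi$, these boxes form a regular cell decomposition of the boundary of $\prod[0,k-1]$ isomorphic to the boundary complex of the permutahedron \cite{SU,PP}. Complementing the codes only reverses the order of the blocks, so it gives the same boxes.

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By \eqref{eq:cell},
\[C_\pi=\{z\in K_n:Y_{k,b_k}(z)\le z_k\le Y_{k,a_k}(z)\text{ for all }k\}.\]
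The lower bounds are convex conditions. We show that the upper bounds can be replaced by affine ones.

Fix $k$ and put $j=a_k$. Let $l$ be the least index greater than $k$ that lies in a block before that of $k$, or $l=n+1$ if there is none. Set
\[A_k(z)=\sum_{i=k}^{l-1}(i-j)-\sum_{i=k+1}^{l-1}z_i.\]
Since $t_+\ge t$ and $t_+\ge0$, the recursion \eqref{eq:Y} gives $A_k\le Y_{k,j}$ everywhere.

Now let $z\in C_\pi$. For $k<i<l$, the block of $i$ does not precede that of $k$. So $a_i\ge j$, and $z_i\le Y_{i,a_i}\le Y_{i,j}$. If $l\le n$, then every index counted by $b_l$ lies in a block before that of $k$, and is less than $k$ by the choice of $l$. So $b_l\le j$, and $z_l\ge Y_{l,b_l}\ge Y_{l,j}$. With these signs, \eqref{eq:Y} gives $Y_{k,j}(z)=A_k(z)$. Therefore
\[C_\pi=\{z\in K_n:Y_{k,b_k}(z)\le z_k\le A_k(z)\text{ for all }k\},\]
which is a convex polytope.

The isomorphism from the grid to the cubulation is induced by a homeomorphism, and this takes $B_\pi$ to $C_\pi$. So the $C_\pi$ form the required cell decomposition. Each point of a proper face $F$ of $K_n$ lies in the relative interior of some $C_\pi$. A convex subset of $K_n$ whose relative interior meets $F$ is contained in $F$. Hence $F$ is a union of sets $C_\pi$.
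\end{proof}

\subsection{A cyclic version}\label{sub:D}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Apply Lemma \ref{lem:R} to $K_n$, with $D=I$. The support function of $\Delta_{[i,k]}$ is then $\theta_i+u^i_{i+1}+\dots+u^i_k$. So $R_1$ is a translate of $\sum_k\Delta_{[1,k]}$, the \textit{Pitman--Stanley polytope} (see \cite{Pos}). The linear map $\e_{j+1}\mapsto\e_{i+1}+\dots+\e_{i+j}$ takes this sum isomorphically onto $T_i$. Thus $T_i$ is a cube, and its face maximizing $\eta\in\R^n$ is given by the signs of
\[w_{i,l}(\eta)=\min_{1\le j\le l}(\eta_{i+j}+\dots+\eta_{i+l}),\qquad 1\le l\le n-1.\]
On this face the $l$th bit is $1$, $0$ or free, according as $w_{i,l}$ is positive, negative or zero.

Lift $T_i$ to $\R^{n+1}$ by the height $x\mapsto\tau^i\cdot x$, where $\tau^i=\sum_{l=1}^{n-1}l\,\e_{i+l}$. The lower faces of the sum of the lifts project to a regular mixed subdivision. Its cells are the sums, for $\eta\in\R^n$, of the faces of the $T_i$ maximizing $\eta-\tau^i$. They are ordered by inclusion of the summands. So a cell is recorded by the signs of the numbers $q_{k,l}=w_{k-l,l}(\eta-\tau^{k-l})$, for $k\in\Z/n$ and $1\le l\le n-1$. With $q_{k,0}=0$, these satisfy
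\begin{equation}\label{eq:q}
q_{k,l}=\eta_k-l+\min(0,q_{k-1,l-1}).
\end{equation}
Induction on $l$ gives $q_{k,1}>\dots>q_{k,n-1}$. Let $a_k$ be the number of positive terms in this sequence, and $b_k$ the number of nonnegative terms. Sending the cell to $\prod[a_k,b_k]$ is an order embedding of the poset of cells into the grid.

To see that it is onto, take $J=\prod[a_k,b_k]$ in the grid. By cyclic symmetry, assume that $b_n$ is the largest $b_k$. For $1\le k\le n$, define $q'_{k,l}$ by the recursion \eqref{eq:q}, but starting from $q'_{0,l}=q'_{k,0}=0$. These numbers also decrease strictly in $l\ge1$, and $q'_{k,l}-\eta_k$ depends only on $\eta_1,\dots,\eta_{k-1}$. We can therefore choose $\eta_1,\dots,\eta_n$ in turn so that the $q'_{k,l}$ have the signs prescribed by $J$.

Since $l<n$, we have $q_{n,l}=q'_{n,l}$, and this is nonnegative for $l\le b_n$. By \eqref{eq:q}, it follows that $q_{k,l}=q'_{k,l}$ whenever $l\le b_n+k$. This includes all $l\le b_k+1$, so the cell of $\eta$ is sent to $J$. Its dimension is $\dim J$, which is the number of free bits. Hence the subdivision is fine.
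\end{proof}

\section{The remaining types}\label{sec:rest}

We construct the cubulations of types $I_2(m)$ and $H_3$ in \S\ref{sub:H3}, and prove the obstruction in \S\ref{sub:no}. Throughout, $\varphi=(1+\sqrt5)/2$, and roots are written in the basis of simple roots.

\subsection{Types $I_2(m)$ and $H_3$}\label{sub:H3}

We begin with a way to cut up a polygon as in Theorem \ref{thm:reading}(2). Choose affine coordinates in which the short path lies on the two axes. The long path is then a concave curve from $(0,1)$ to $(1,0)$. Its first edge is horizontal, its last edge is vertical, and all others have negative slope. Choose an inner vertex of the long path as a fourth \textbf{corner}. Mark finitely many other inner points of the long path, including all its remaining inner vertices. Draw a vertical chord from each marked point before the corner, and a horizontal chord from each marked point after it. Every vertical chord crosses every horizontal chord inside the polygon, so we obtain a box cubulation. We call this the \textbf{chord construction}.

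In type $I_2(m)$, take the end of the first edge as the corner and mark only vertices. This gives a monotone box cubulation of size $1\times(m-1)$. Its edges have fixed directions and its vertices are linear in $h_P$, so it is additive.

\begin{prop}\label{prop:H3}
The $c$-associahedra of type $H_3$ have additive monotone box cubulations of size $1\times5\times9$.
\end{prop}
\begin{proof}
Let $s_1s_2$ have order $5$ and $s_2s_3$ have order $3$. Since $\F_{c^{-1}}=-\F_c$, we may assume that $c$ is $s_1s_3s_2$ or $s_3s_2s_1$.

We use the following description of $P$ from \cite{CLS,PS}. The facets correspond to the letters of the word $c^6$, and the $(k+1)$st occurrence of $s_i$ has normal $c^k\omega_i$. Cyclic rotation of the word preserves the face lattice. The first three facets share a vertex. Label the other letters by the inversion sequence of the reduced word $c^5$ for $w_0$. Then the first $s_i$ is adjacent to exactly those later letters whose label does not involve $\alpha_i$. Finally, each end of an edge lies on one facet not containing the edge, and the Cambrian order directs the edge from the earlier of these two facets to the later.

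For $c=s_1s_3s_2$, call the letters $\fp_0,\fh_0,\fq_0,\dots,\fp_5,\fh_5,\fq_5$, in this order. For $c=s_3s_2s_1$, use the same names with $\fp_0$ moved to the end. In the first case, the labels with a zero coordinate are
\[\begin{array}{ccccccc}
\fp_1&\fh_1&\fh_2&\fh_4&\fp_5&\fh_5&\fq_5\\
(1,0,0)&(0,0,1)&(\varphi,1,0)&(\varphi,\varphi,0)&(1,\varphi,0)&(0,1,1)&(0,1,0).
\end{array}\]
So in both cases the neighbors of each facet are as follows, with indices modulo $6$:
\begin{align*}
\fp_k&:\ \fh_k,\ \fq_k,\ \fh_{k+1},\ \fh_{k-1},\ \fq_{k-1};\\
\fh_k&:\ \fp_k,\ \fq_k,\ \fp_{k+1},\ \fh_{k+2},\ \fh_{k-2},\ \fp_{k-1},\ \fq_{k-1};\\
\fq_k&:\ \fp_k,\ \fh_k,\ \fp_{k+1},\ \fh_{k+1}.
\end{align*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[gray!35] (0,0) grid (9,5);
\draw[very thick] (0,0) rectangle node{$\fp_1$} (2,1);
\draw[very thick] (2,0) rectangle node{$\fq_1$} (3,1);
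\draw[very thick] (3,0) rectangle node{$\fp_2$} (5,1);
\draw[very thick] (0,1) rectangle node{$\fh_2$} (4,3);
\draw[very thick] (4,1) rectangle node{$\fq_2$} (5,2);
\draw[very thick] (5,0) rectangle node{$\fh_3$} (9,2);
\draw[very thick] (4,2) rectangle node{$\fp_3$} (6,3);
\draw[very thick] (6,2) rectangle node{$\fq_3$} (7,3);
\draw[very thick] (7,2) rectangle node{$\fp_4$} (9,3);
\draw[very thick] (0,3) rectangle node{$\fh_4$} (8,4);
\draw[very thick] (8,3) rectangle node{$\fq_4$} (9,4);
\draw[very thick] (0,4) rectangle node{$\fp_5$} (9,5);
\fill (1,0) circle (3pt);
\node at (0.5,-0.4) {$\fq_0$};
\node at (5,-0.4) {$\fh_1$};
\node at (-0.5,2.5) {$\fh_0$};
\node at (9.5,2.5) {$\fh_5$};
\node at (4.5,5.4) {$\fq_5$};
\end{tikzpicture}
\caption{The top of the box $[0,9]\times[0,5]\times[0,1]$. The labels outside the rectangle name the regions on the four sides, with $\fq_0$ and $\fh_1$ meeting under the point $(1,0)$. The underside is $\fp_0$.}
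\label{fig:H3}
\end{figure}

Figure \ref{fig:H3} divides the boundary of a box into $18$ rectangles with exactly these adjacencies, and three rectangles meet at each vertex. This cell complex is therefore isomorphic to the boundary complex of $P$. On every edge of the top and of the underside, the facet at the left or lower end precedes the facet at the other end. The five remaining edges each have an end on $\fp_0$, which is the first or the last letter. So after reflecting coordinates if necessary, every directed edge increases a coordinate. In particular, the short path of each facet forms two sides of its rectangle.

It remains to construct convex cells. The five neighbors of $\fp_0$ have normals $\pm\omega_2$, $\pm\omega_3$ and $\omega_2-\omega_3$, so they are parallel to $\alpha_1$. Projection along $\alpha_1$ thus maps $P$ onto the pentagon $\fp_0$. The twelve facets on top project to a subdivision of this pentagon.

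Each inner grid line of the figure, other than $x=1$, contains exactly one maximal segment of the tiling. For $x=1$, use the point $(1,0)$ in its place. Extend these to full lines. The vertical extensions enter $\fp_1,\fh_2,\fp_3,\fh_4,\fp_5$ from below, and $\fp_2,\fh_3,\fp_4$ from above. The horizontal extensions enter $\fh_2$ from the right and $\fh_3$ from the left. In each case the side of entry consists of several edges, so it belongs to the long path.

We may therefore carry out the same extensions in the pentagon, crossing each polygon by the chord construction. This gives a box cubulation of the pentagon of size $9\times5$. The length of a fiber of the projection is a concave function which is positive at the five vertices, so it is positive everywhere. Over each cell, $P$ is thus the region between two disjoint affine graphs, which is a cube. These cubes form a monotone box cubulation. All edges have fixed directions and all vertices are linear in $h_P$, so it is additive.
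\end{proof}

\subsection{Types $D_4$, $F_4$ and $H_4$}\label{sub:no}

\begin{defn}
A coloring $\chi$ of the roots, with $\chi(-\beta)=\chi(\beta)$, is \textbf{admissible} if, for every noncrossing plane, the sequence $\chi(\beta_1),\dots,\chi(\beta_m)$ uses exactly two colors and changes color either once or four times.
\end{defn}

For $m\le4$ the sequence changes exactly once. For $m=5$ it either changes once or alternates.

\begin{lem}\label{lem:admissible}
If a $c$-associahedron has a parallel box cubulation, then there is an admissible coloring.
\end{lem}
\begin{proof}
Give each root the color of the edges parallel to it. By Theorem \ref{thm:reading}, a noncrossing plane is parallel to a $2$-face, around which the colors read
\[\chi(\beta_1),\dots,\chi(\beta_m),\chi(\beta_1),\chi(\beta_m).\]
By Lemma \ref{lem:rect}, this cyclic word has two colors and four changes. If $\chi(\beta_1)\ne\chi(\beta_m)$, then exactly one change occurs inside the long path. Otherwise all four do.
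\end{proof}

Put $\beta_{i,k}=c^k(1-c)\omega_i$ for $k\in\Z$. The root $\beta_{i,0}$ is the inversion attached to the letter $s_i$ of $c$.

\begin{lem}\label{lem:nc}
If a root $\gamma$ does not involve $\alpha_i$, then $\beta_{i,k}$ and $c^k\gamma$ span a noncrossing plane for every $k$.
\end{lem}
\begin{proof}
Let $t$ be the reflection in $\beta_{i,0}$. Then $tc$ is obtained from $c$ by deleting $s_i$. It is a Coxeter element of a parabolic subgroup containing the reflection $s_\gamma$, so $s_\gamma\le tc$ in absolute order. Hence $ts_\gamma\le c$. Now conjugate by $c^k$.
\end{proof}

\begin{prop}\label{prop:no}
In types $D_4$, $F_4$ and $H_4$, there is no admissible coloring for any Coxeter element.
\end{prop}
\begin{proof}
Let $h$ be the Coxeter number. In these types $c^{h/2}$ is a reduced word for $w_0=-1$, so the positive roots are the $\beta_{i,k}$ with $0\le k<h/2$.

We first reduce to one Coxeter element in each type. Any two Coxeter elements are related by repeatedly moving a first letter $s_j$ to the end. Such a move conjugates $c$ by $s_j$, and we have $s_j\omega_j=c\omega_j$ and $s_j\omega_i=\omega_i$ for $i\ne j$. Transporting the coloring by these conjugations, we may fix $c$, provided that we allow any positive system of the form
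\[\{\beta_{i,k}:n_i\le k<n_i+h/2\}.\]
By applying a power of $c$, we may take any one $n_i$ to be zero.

\smallskip
\noindent\textit{Type $D_4$.} Let $0$ be the central node, and take $c=s_1s_2s_3s_0$. For $\{i,j,l\}=\{1,2,3\}$ we have
\[\beta_{i,0}=\alpha_i,\qquad\beta_{i,1}=\alpha_0+\alpha_j+\alpha_l,\qquad\beta_{i,2}=\alpha_0+\alpha_i.\]
The root $\zeta_k=\beta_{i,k}+\beta_{i,k+1}$ does not depend on $i$. By Lemma \ref{lem:nc}, each of
\[\{\beta_{i,k},\beta_{j,k}\},\qquad\{\beta_{i,0},\beta_{j,1},\beta_{l,2}\},\qquad\{\beta_{i,k},\zeta_k,\beta_{i,k+1}\}\]
is, up to signs, the set of roots in a noncrossing plane. So each has exactly two colors.

Place $\chi(\beta_{i,k})$ in row $i$ and column $k\in\Z/3$ of a $3\times3$ array. Each column has three different colors. Each of the six transversals has exactly one pair of equal entries. Hence exactly six pairs of equal entries lie in different rows. A color which occurs $\mu\le3$ times gives at most $\mu-1$ such pairs, since no transversal has a single color. If the array has $N$ colors, then $6\le9-N$. So $N=3$, and every color occurs once in each column.

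Of the nine equal pairs, three therefore lie within rows. Let $\pi_k$ be the permutation of the rows which matches the colors of column $k$ with those of column $k+1$. Then $\pi_0,\pi_1,\pi_2$ have three fixed points in total, and $\pi_2\pi_1\pi_0=1$. If $\pi_k$ had no fixed point, then $\chi(\zeta_k)$ would lie in all three $2$-subsets of the three colors, which is impossible. So each $\pi_k$ is a transposition. This contradicts $\pi_2\pi_1\pi_0=1$.

\smallskip
\noindent\textit{Type $F_4$.} Number the nodes along the diagram, take $c=s_1s_3s_2s_4$, and put $q=\sqrt2$. Set $\gamma_{2k}=\beta_{1,k}$ and $\gamma_{2k+1}=\beta_{4,k}$, and write $\chi_t=\chi(\gamma_t)$. Then $c\gamma_t=\gamma_{t+2}$ and $\gamma_{t+12}=-\gamma_t$, and
\[\begin{array}{llll}
\gamma_0=(1,0,0,0),&\gamma_1=(0,0,1,1),&\gamma_2=(0,1,q,0),&\gamma_3=(q,q,1,0),\\
\gamma_4=(1,1,q,q),&\gamma_5=(0,q,2,1),&\gamma_6=(1,2,q,0),&\gamma_7=(q,q,1,1),\\
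\gamma_8=(0,1,q,q),&\gamma_9=(0,q,1,0),&\gamma_{10}=(1,1,0,0),&\gamma_{11}=(0,0,0,1).
\end{array}\]
Checking $t=0$ and $t=1$ gives, for all $t$,
\begin{equation}\label{eq:F4}
\gamma_t+\gamma_{t+6}=q\gamma_{t+3},\qquad\gamma_t+\gamma_{t+8}=\gamma_{t+4}.
\end{equation}
By Lemma \ref{lem:nc}, $\gamma_t$ spans a noncrossing plane with each of $\gamma_{t+1}$, $\gamma_{t+8}$ and $\gamma_{t+9}$. So each residue class of indices modulo $3$ gives a noncrossing plane of type $B_2$, and each class modulo $4$ gives one of type $A_2$. The pairs $(\gamma_0,\gamma_1)=s_3(\alpha_1,\alpha_4)$ and $(\gamma_{11},\gamma_{12})=(\alpha_4,-\alpha_1)$ span planes of type $A_1\times A_1$. Hence $\chi_t\ne\chi_{t+1}$ for all $t$.

We may assume that $\gamma_t$ is positive for $t=0,2,\dots,10$, and for $t=b,b+2,\dots,b+10$ with $b$ odd. By \eqref{eq:F4}, the roots $\gamma_3,\gamma_5,\gamma_7$ are positive, so we can take $b\in\{\pm1,\pm3\}$. The facts about planes and colors just found are invariant under shifting the index. We may thus assume $b>0$. Then $\gamma_t$ is positive for $t=0$ and for $2\le t\le11$.

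Call $t\in\{0,2,3,\dots,8\}$ a \textit{jump} if $\chi_t\ne\chi_{t+3}$. Each of the three planes of type $B_2$ has one color change, so there are at most three jumps. On the other hand, the planes of type $A_2$ give an index $t$ with $\chi_t=\chi_{t+4}$ in each of $\{0,4\}$, $\{2,6\}$ and $\{3,7\}$. These three indices are jumps, because $\chi_{t+3}\ne\chi_{t+4}$. If $t$ is the largest of them, then $t+1$ is a fourth jump, because $\chi_{t+1}\ne\chi_t$. This is a contradiction.

\smallskip
\noindent\textit{Type $H_4$.} Number the nodes along the diagram, with $s_1s_2$ of order $5$, and take $c=s_4s_3s_2s_1$. Set $\delta_k=\beta_{4,k}$ and $\chi_k=\chi(\delta_k)$. We may assume that $\delta_0,\dots,\delta_{14}$ are positive. We have
\begin{gather*}
\delta_0=\alpha_4,\qquad\delta_1=\alpha_3,\qquad\delta_2=\alpha_2,\\
\delta_3=(\varphi,\varphi,\varphi,\varphi),\qquad\delta_4=(1,\varphi,\varphi,0),\qquad\delta_5=(\varphi,\varphi^2,1,1).
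\end{gather*}
By Lemma \ref{lem:nc}, $\delta_k$ and $\delta_{k+2}$ span a noncrossing plane of type $A_1\times A_1$, so $\chi_k\ne\chi_{k+2}$. For $0\le k\le13$, the positive roots $\delta_k$ and $\delta_{k+1}$ make an angle of $2\pi/3$. They are thus the first and last roots of a noncrossing plane of type $A_2$, so $\chi_k\ne\chi_{k+1}$.

Since $h=30$ and the exponents are $1,11,19,29$, we have $c^3+c^{-3}=\varphi$ and $c^5+c^{-5}=1$. So each residue class modulo $3$ in $\{0,\dots,14\}$ lists the five positive roots of a plane in angular order. Each class modulo $5$ does the same for a plane of type $A_2$. These planes are noncrossing by Lemma \ref{lem:nc}, because $\delta_{-3}=\varphi\delta_0-\delta_3$ and $\delta_{-5}=\delta_0-\delta_5$ do not involve $\alpha_4$.

For each $i=0,1,2,3$, there is therefore an index $k\in\{i,i+5\}$ with $\chi_k=\chi_{k+5}$. Since $k\le8$, it satisfies $\chi_k\ne\chi_{k+3}$ and $\chi_k\ne\chi_{k+6}$. Two of these four indices are congruent modulo $3$. The colors in their class change at least twice, so they alternate. This contradicts $\chi_k\ne\chi_{k+6}$.
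\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:tower} and \ref{prop:AB}, together with \S\ref{sub:H3}, show that (1) implies (2) with additive cubulations. By Lemma \ref{lem:parallel}, (2) implies (3).

Suppose that (3) holds. Then there is an admissible coloring, by Lemma \ref{lem:admissible}. The restriction of $c$ to a standard parabolic subgroup lies below $c$ in absolute order, so the coloring is admissible on every such subgroup. By Proposition \ref{prop:no}, the diagram of $W$ does not contain $D_4$, $F_4$ or $H_4$. This gives (1). Finally, a mixed box cubulation is parallel by Lemma \ref{lem:parallel}, which proves the last assertion.
\end{proof}

\end{document}
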